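\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\Rank}{rank}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\tr}{tr}
\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[TMP on unions of lines and conics]{The truncated moment problem on unions of lines and conics: all reducible cubics and Carath\'eodory numbers}
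\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the bivariate truncated moment problem (TMP) of degree $2k$ on unions of lines and conics. First we solve it concretely on all reducible cubics and compute, for every sequence, the least number of atoms of a representing measure. The bound $\Rank\cM(k)+1$, proved by Yoo and Zalar for the circular and parabolic types, holds on all reducible cubics except two kinds, where the sharp bounds are $\Rank\cM(k)+2$ and $\Rank\cM(k)+3$. Second we treat unions of any degree $d$ with $3\leq d\leq k+1$. For every union of lines, and for a large class of unions containing conics, the Carath\'eodory number equals $dk+\eps$, where $\eps$ is read off from the intersection pattern of the components.
\end{abstract}

\maketitle

\section{Introduction}

Let $\beta=(\beta_{i,j})_{i+j\leq 2k}$ be a real sequence and let $\cZ(p)\subseteq\RR^2$ be the zero set of a polynomial $p$. The \textbf{truncated moment problem (TMP)} on $\cZ(p)$ is to decide whether some positive Borel measure $\mu$ on $\cZ(p)$ satisfies
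$$\beta_{i,j}=\int x^iy^j\,d\mu\qquad (i+j\leq 2k).$$
Such a $\mu$ is a \textbf{$\cZ(p)$--representing measure}. If one exists, then a finitely atomic one exists \cite{Ric57}, and we write $N(\beta)$ for the least possible number of atoms. The largest value of $N(\beta)$ is the \textbf{Carath\'eodory number} $C_k$ of the curve.

The \textbf{Riesz functional} of $\beta$ is defined by $L(x^iy^j)=\beta_{i,j}$. The \textbf{moment matrix} $\cM(k)$ is the matrix of the form $(f,g)\mapsto L(fg)$ on $\RR[x,y]_{\leq k}$. If a measure exists, then $\cM(k)$ is positive semidefinite, $L$ annihilates the multiples of $p$, and $N(\beta)\geq\Rank\cM(k)$. A solution of the TMP is \textbf{concrete} if its conditions can be checked on numerical data. The following is known.
\begin{enumerate}
\item Conics were settled by Curto and Fialkow \cite{CF02,CF04,CF05,Fia15}.
\item Reducible cubics have been treated one normal form at a time. Three parallel lines appear in \cite{Zal22}, and sextic sequences in \cite{Yoo17}. Yoo and Zalar \cite[Theorems 5.1 and 6.1]{YZ24} solve the circular type $y(ay+x^2+y^2)$ and the parabolic type $y(x-y^2)$. They compute $N(\beta)$ and find that it is at most $\Rank\cM(k)+1$. Three hyperbolic types follow in \cite{YZ25}.
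\item Kummer and Zalar \cite{KZ25} approach all cubics through certificates of positivity. On reducible cubics this solves the TMP for functionals that are strictly positive on the nonzero nonnegative polynomials. Numbers of atoms on smooth cubics are studied in \cite{BBS24,BZ26}.
\item For curves of higher degree there are bounds on the number of atoms \cite{RS18,dDK21,RT25}, and criteria in terms of extensions of $\cM(k)$ for certain monomial curves \cite{NZZ26}.
\end{enumerate}

Our first result, Theorem \ref{thm:cubic}, extends the theorems of \cite{YZ24} to all reducible cubics, all $k\geq2$ and all sequences. (As in \cite{YZ24}, cubics whose real points lie on a conic are left aside.) Besides the necessary conditions above, the criterion consists of one inequality for $2\times2$ matrices and a test at the points at infinity. The theorem also gives $N(\beta)$ exactly. The bound $\Rank\cM(k)+1$ fails on just two kinds of curves. On a parabola or hyperbola with a line crossing it at two affine points, $\Rank\cM(k)+2$ atoms may be needed, and on a triangle $\Rank\cM(k)+3$. Corollary \ref{cor:table} lists the Carath\'eodory numbers of all reducible cubics.

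Our second result, Theorem \ref{thm:car}, removes the restriction to degree three. To a union $X$ of lines and conics of total degree $d\geq3$ we attach an integer $\eps(X)\in[0,d]$, defined in \eqref{eq:eps}. For $k\geq d-1$ we prove that
\begin{equation}\label{eq:intro}
C_k(X)=dk+\eps(X)
\end{equation}
for every union of lines. For example, $d$ lines in general position have $C_k=d(k+1)$. Conics are allowed too, provided that some line meets $X$ in $d$ distinct real points. Then \eqref{eq:intro} holds if $\eps(X)\geq1$, and also if $d\geq4$ and any two components meet in $\RR\PP^2$. In the remaining cases with such a line, $C_k(X)$ is $dk$ or $dk+1$. The second value occurs in every degree, and for $d\geq4$ we do not classify the curves that attain it.

As in \cite{Zal22,YZ24}, we write $L$ as a sum of functionals on the components. We allow atoms at infinity, so that the decompositions of $L$ form a compact convex set, and we determine when such atoms cannot be moved away. This obstruction is responsible for the atoms beyond $dk+1$. Its simplest instance is the exceptional case of the curve $xy=0$ in \cite{CF05}.

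\subsection{Reader's guide}
Section \ref{sec:prelim} collects notation and classical facts. Section \ref{sec:reduction} reduces the TMP to interior functionals, and Section \ref{sec:interior} develops the tools for these. Section \ref{sec:cubic} solves the TMP on reducible cubics. Section \ref{sec:car} computes Carath\'eodory numbers.

\section{Preliminaries}\label{sec:prelim}

We abbreviate positive (semi)definite to pd (psd). Dimension always refers to semialgebraic sets, and we use their decomposition into finitely many analytic manifolds \cite{BCR98}.

\subsection{Arrangements}
Identify $\RR[x,y]_{\leq n}$ with the space $\cH_n$ of ternary forms of degree $n$. A point $a\in\RR\PP^2$ defines an evaluation $\delta_a$ on $\cH_{2k}$, up to a positive factor. From now on a \textbf{measure} is a finite positive combination of evaluations. It is \textbf{affine} if it has no atom at infinity. We write $N(L)=N_X(L)$ for the least number of atoms of an affine measure on $X$ that represents $L$.

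An \textbf{arrangement} is a union $X=X_1\cup\dots\cup X_s\subseteq\RR\PP^2$ of distinct lines and nonempty nondegenerate conics, none of which is the line at infinity. Let $p_i$ be the equation of $X_i$, let $d_i=\deg p_i$, and put $p=p_1\cdots p_s$ and $d=\deg p$. A subarrangement $Y$ has equation $p_Y$, and $X-X_i$ is the union of the components other than $X_i$. \emph{Throughout, $k\geq d-1$.}

Let $B_n$ be the space of binary forms of degree $n$. A parametrization of $X_i$ identifies $\cH_n/(p_i)$ with $B_{d_in}$. Put
$$m_i=d_ik,\qquad q_i=(p/p_i)|_{X_i},\qquad e_i=\deg q_i=d_i(d-d_i)\leq m_i.$$
The set $Z_i$ of real zeros of $q_i$ is the set where $X_i$ meets the other components.

We call $X_i$ \textbf{rigid} if $|Z_i|=e_i$ and $X_i$ has a point at infinity outside $Z_i$. Let $\rho(X)$ be the number of rigid components. For a line $\ell=X_i$ put
$$\sigma(\ell)=\tfrac12\big(d-1+\#\{\text{real zeros of $q_i$ of odd multiplicity}\}\big),$$
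and define
\begin{equation}\label{eq:eps}
\eps(X)=\max\big(\{\rho(X)\}\cup\{\rho(X-\ell)-\sigma(\ell)\colon \ell\text{ a line of }X\}\big).
\end{equation}
In a union of lines, the rigid lines are those with no parallel and with no point lying on two other lines. The second term of \eqref{eq:eps} can dominate. If we take $n$ points on a line and add two general lines through each of them, then $\rho=0$ and $\eps=n$.

\subsection{TMP on the projective line}
A \textbf{functional on} $Y$ is a functional on $\cH_{2k}$ that annihilates the multiples of $p_Y$. The words psd, pd, rank and kernel refer to the form $(f,g)\mapsto\Lambda(fg)$ that such a functional $\Lambda$ defines on $\cH_k/(p_Y)$. We use \textbf{singular} to mean psd but not pd. Functionals on $X_i$ are functionals on $B_{2m_i}$, so the following classical theorem applies.

\begin{theorem}[{\cite{KN77,CF91}, \cite[Chapter 9]{Sch17}}]\label{thm:line}
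A functional $\Lambda$ on $B_{2m}$ is represented by a measure on $\RR\PP^1$ if and only if it is psd. Moreover:
\begin{enumerate}
\item If $\Lambda$ is singular, the measure is unique and has $\Rank\Lambda$ atoms. The kernel consists of the multiples of the form $P_\Lambda$ whose zeros are these atoms, each of them simple.
\item If $\Lambda$ is pd, every measure has at least $m+1$ atoms, and the supports of the $(m+1)$--atomic ones partition $\RR\PP^1$.
\end{enumerate}
\end{theorem}

Thus we may speak of the atoms of a singular $\Lambda$. For $t>0$, the functional $\Lambda+t\delta_z$ is pd exactly when $\Rank\Lambda=m$ and $z$ is not an atom. A functional on $X_i$ is \textbf{admissible} if it is pd, or singular with no atom at infinity. These are the functionals that have an affine measure, and the least number of atoms is then the rank.

For a nonzero binary form $F$ of degree at most $2m$, let $F^\perp$ be the space of functionals on $B_{2m}$ that annihilate the multiples of $F$. Counting common multiples gives
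\begin{equation}\label{eq:perp}
\dim(F^\perp\cap G^\perp)=\max\{\deg\gcd(F,G),\ \deg F+\deg G-2m-1\}.
\end{equation}

\subsection{Generalized Schur complements}\label{sub:schur}
Let $g,h$ be coprime forms and let $L$ be a psd functional annihilating the multiples of $gh$. Let $U$ and $V$ be the spaces of multiples of $g$ and of $h$ in $\cH_k$, and put $E=\cH_k/(U+V)$. Since $L$ is psd, there is a linear lift $u\mapsto\tilde u$ from $E$ to the $L$--orthogonal complement of $U+V$.

Suppose that $L=\Lambda+\Lambda'$, where $\Lambda$ annihilates the multiples of $g$ and $\Lambda'$ those of $h$. Define forms on $E$ by
$$K(u,v)=L(\tilde u\tilde v),\qquad S(u,v)=\Lambda(\tilde u\tilde v),\qquad S'=K-S.$$
The next lemma is a symmetric version of \cite[Lemma 4.3]{YZ24}.

\begin{lemma}\label{lem:schur}
Both $\Lambda$ and $\Lambda'$ are psd if and only if $0\preceq S\preceq K$. If $r_U,r_V$ are the ranks of $L$ on $U,V$, then
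$$\Rank\Lambda=r_V+\Rank S,\quad \Rank\Lambda'=r_U+\Rank S',\quad \Rank L=r_U+r_V+\Rank K.$$
If $L$ is pd on $\cH_k/(gh)$, the kernels of $\Lambda$ and $\Lambda'$ are the lifts of $\ker S$ and $\ker S'$.
\end{lemma}

\begin{proof}
The form of $\Lambda$ vanishes on $U\times\cH_k$ and agrees with that of $L$ on $V\times\cH_k$. The same holds for $\Lambda'$ with $U$ and $V$ interchanged. So $U$, $V$ and the lift of $E$ are mutually orthogonal for all three forms, and the assertions follow.
\end{proof}

If $g,h$ define two lines, then $\dim E=1$, and $\Lambda$ is determined up to a multiple of the evaluation at their common point. So the psd splittings of $L$ correspond to the numbers $S\in[0,K]$. We call $S=K/2$ the \textbf{central} splitting and $S\in\{0,K\}$ the \textbf{extreme} ones. The two ranks add up to $\Rank L$ exactly for the extreme splittings.

\section{TMP on arrangements -- reduction to interior functionals}\label{sec:reduction}

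A \textbf{decomposition} of $L$ is a tuple $A=(L_1,\dots,L_s)$ with sum $L$, where $L_i$ is a functional on $X_i$. The multiples of $p$ are the common multiples of the $p_i$. Hence the affine space $\cA$ of decompositions is nonempty exactly when $L$ is a functional on $X$, which we now assume. By the same remark for $X-X_i$, a functional on $X_i$ occurs as $L_i$ if and only if it agrees with $L$ on the multiples of $p/p_i$. So the possible $L_i$ form a translate $\cA_i$ of $q_i^\perp$, of dimension $e_i$.

A functional on both $X_i$ and $X_j$ may be added to $L_i$ and subtracted from $L_j$. We call this an \textbf{exchange}. The exchanges form the space $(p_j|_{X_i})^\perp$, which contains $\delta_z$ for every $z\in X_i\cap X_j$.

A decomposition is psd, pd or admissible if all its entries are. The set $\cF$ of psd decompositions is convex, and it is compact because $0\leq L_i(f^2)\leq L(f^2)$. Distributing the atoms of a measure among the components, we get from Theorem \ref{thm:line} that
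\begin{equation}\label{eq:N}
N(L)=\min\Big\{\sum_i\Rank L_i\colon (L_1,\dots,L_s)\in\cA\text{ admissible}\Big\}.
\end{equation}
In particular $C_k(X)\leq dk+s$. We call $L$ \textbf{interior} if it has a pd decomposition. An interior functional has an affine measure.

\begin{lemma}\label{lem:interp}
Let $Y$ be a subarrangement, possibly empty, and let $T\subseteq X\setminus Y$ satisfy $|T\cap X_i|\leq m_i$ for all $i$. Then the $\delta_a$, $a\in T$, are linearly independent on the multiples of $p_Y$.
\end{lemma}

\begin{proof}
Let $X_1,\dots,X_n$ be the components not in $Y$, and assign each point of $T$ to the first one containing it. Given a nontrivial relation, let $X_i$ be the last component to which a point with nonzero coefficient is assigned. Apply the relation to the forms $p_Yp_1\cdots p_{i-1}f$ of degree $2k$. Only the points assigned to $X_i$ contribute. Since $\deg f\geq k$, the values of $f$ at these points are arbitrary, a contradiction.
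\end{proof}

Suppose that $\cF\neq\emptyset$ and fix $A^\circ$ in its relative interior. Let $Y$ be the union of the components on which $L_i^\circ$ is pd. Let $T$ be the set of atoms of the other $L_i^\circ$ that lie outside $Y$. Subtracting their masses from $L$ leaves an interior functional $L_Y$ on $Y$. The set $Y\cup T$ is a projective version of the core variety of \cite{BF20}.

\begin{proposition}\label{prop:core}
$L$ has an affine measure on $X$ if and only if $T$ has no point at infinity. In that case $N_X(L)=|T|+N_Y(L_Y)$.
\end{proposition}

\begin{proof}
Every $A\in\cF$ occurs with positive weight in a convex combination of points of $\cF$ that equals $A^\circ$. Hence $\ker L_i^\circ\subseteq\ker L_i$. Let $\mu$ be a measure for $L$ and let $X_i\not\subseteq Y$. Distribute the atoms so that $L_i$ receives all those on $X_i$. The inclusion of kernels shows that they are atoms of $L_i^\circ$. Thus $\mu$ is supported on $Y\cup T$. Applied to a measure built from $A^\circ$, the same argument gives $|T\cap X_i|\leq m_i$. By Lemma \ref{lem:interp}, all measures for $L$ have the same positive masses on $T$, and their restrictions to $Y$ represent $L_Y$.
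\end{proof}

The next lemma bounds the number of atoms by the zeros of a supporting polynomial, as in \cite{RS18,dDK21,BBS24}.

\begin{lemma}\label{lem:boundary}
Suppose that $\cF\neq\emptyset$ and $L$ is not interior. There is a subarrangement $Y'\neq X$, of degree $d'\geq0$, such that every measure for $L$ has at most $(d-d')(k-d'/2)$ atoms outside $Y'$. If $Y'=X-\ell$ for a line $\ell$, it has at most $k-\sigma(\ell)$ such atoms.
\end{lemma}

\begin{proof}
The cone of functionals with a psd decomposition is a linear image of the cone of psd tuples. So its relative interior consists of the interior functionals \cite[Theorem 6.6]{Roc70}. Hence $L(f)=0$ for some $f\in\cH_{2k}$ that is nonnegative and not identically zero on $X$. Let $Y'$ be the union of the components on which $f$ vanishes, and write $f=p_{Y'}g$. An atom in $X_i\setminus Y'$ is a multiple zero of the nonzero form $g|_{X_i}$, of degree $d_i(2k-d')$. This gives the first bound. If $Y'=X-\ell$, then $g|_\ell$ also vanishes at the real zeros of odd multiplicity of $p_{Y'}|_\ell$, which gives the second.
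\end{proof}

\section{Minimal measures for interior functionals}\label{sec:interior}

In this section $d\geq3$ and $L$ is interior. Since $\cA_i$ contains a pd functional,
\begin{equation}\label{eq:pos}
\Lambda(F)>0\quad\text{for all }\Lambda\in\cA_i\text{ and all nonzero nonnegative multiples }F\text{ of }q_i.
\end{equation}
Taking $F=q_i^2g^2$, we see that a measure in $\cA_i$ has at least $m_i+1-e_i$ atoms outside $Z_i$.

We call $X_i$ \textbf{split} if $|Z_i|=e_i$ and $\cA_i$ contains a measure $\nu_i$ with exactly $m_i+1-e_i$ atoms. Then $\cA_i$ consists of the functionals $\nu_i+\sum_{z\in Z_i}t_z\delta_z$. Since $m_i+1$ evaluations are independent on $B_{m_i}$, such a functional is psd (pd) if and only if all $t_z$ are nonnegative (positive). A split component is \textbf{frozen} if $\nu_i$ has an atom at infinity. A frozen component is rigid, and only the pd elements of its $\cA_i$ are admissible. Let $\varphi$ be the number of frozen components.

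A singular $\Lambda\in\cA_i$ is \textbf{good} if it has rank $m_i$ and no atom at infinity or in $Z_i$. In that case $P_\Lambda$ is coprime to $q_i$. Let $\cI_i$ be the set of singular elements of $\cA_i$ that are not good.

\begin{lemma}\label{lem:dim}
The singular $\Lambda\in\cA_i$ of rank $m_i+1-r$ that have exactly $n$ atoms in $Z_i$, and have atoms at $t$ prescribed points outside $Z_i$, form a set of dimension at most
\begin{equation}\label{eq:dim}
\max\{n,\ e_i+1-2r-n-t\}.
\end{equation}
If $X_i$ is not split, then $\dim\cI_i\leq e_i-2$.
\end{lemma}

\begin{proof}
Fix the $n$ atoms in $Z_i$, and let $F$ be the product of the linear forms vanishing at the $n+t$ fixed atoms. On a smooth piece of the set, a tangent vector at $\Lambda$ is a combination of evaluations at the atoms and first derivatives at the atoms that are not fixed. So it lies in $q_i^\perp\cap(P_\Lambda^2/F)^\perp$, whose dimension is \eqref{eq:dim} by \eqref{eq:perp}.

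The set $\cI_i$ is a finite union of such sets with $(r,n,t)\neq(1,0,0)$. For these, the second term of \eqref{eq:dim} is at most $e_i-2$. Counting atoms outside $Z_i$ gives $n\leq e_i-r$, so it remains to exclude $r=1$, $n=e_i-1$. In that case the last zero of $q_i$ is real too. If it repeats one of the others, then $q_i$ divides $P_\Lambda^2$, contrary to \eqref{eq:pos}. Otherwise, deleting the atoms in $Z_i$ shows that $X_i$ is split.
\end{proof}

For $W\subseteq\{1,\dots,s\}$, let $\cN_W$ be the set of decompositions in which $L_j$ is good for $j\in W$ and pd for $j\notin W$. Thus $\cN_\emptyset\neq\emptyset$, and $\cN_W\neq\emptyset$ implies $N(L)\leq dk+s-|W|$.

\begin{lemma}\label{lem:peel}
Suppose that $\cN_W\neq\emptyset$, and let $i,i'\notin W$ be distinct.
\begin{enumerate}
\item $\cN_W$ is a manifold, and its projection to $\cA_i$ is a submersion.
\item If $X_i$ is not split and meets $X_{i'}$, then $\cN_{W\cup\{i\}}\neq\emptyset$.
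\item If neither $X_i$ nor $X_{i'}$ is split, then $\cN_{W'}\neq\emptyset$ for some $W'\supsetneq W$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Locally, $\cN_W$ is defined in $\cA$ by the vanishing of the Hankel determinants of the $L_j$, $j\in W$. The $j$th differential is a nonzero multiple of $(R_1,\dots,R_s)\mapsto R_j(P_{L_j}^2)$. As $P_{L_j}$ is coprime to $q_j$, it is nonzero on some exchange between $X_j$ and $X_{i'}$. This exchange affects neither $L_i$ nor the other determinants. Hence the differentials are independent, and every direction in $\cA$ can be corrected to a tangent vector of $\cN_W$ without changing its $i$th entry.

(2) Let $z\in X_i\cap X_{i'}$. By (1) and Lemma \ref{lem:dim}, some point of $\cN_W$ has $L_i\notin\cI_i+\RR\delta_z$. Move mass at $z$ from $L_i$ to $L_{i'}$ until $L_i$ becomes singular. It is then good, and $L_{i'}$ is still pd.

(3) Fix a nonzero exchange $R$ between $X_i$ and $X_{i'}$. As before, some point of $\cN_W$ has $L_i\notin\cI_i+\RR R$ and $L_{i'}\notin\cI_{i'}+\RR R$. Move in the direction $R$ until one or both of these entries become singular, which happens because $\cF$ is compact. Those that do are good.
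\end{proof}

\begin{proposition}\label{prop:interior}
\begin{enumerate}
\item If $X_i$ is split and not frozen, then $L-\nu_i$ is interior on $X-X_i$, and $N(L)\leq dk+s-e_i\leq dk+1$.
\item In all cases $N(L)\leq dk+\max\{1,\varphi\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) In a pd decomposition, move the masses $t_z$, $z\in Z_i$, to the other components. The resulting decomposition is admissible, and its ranks add up to $dk+s-e_i$. Finally, $s-1\leq d-d_i\leq e_i$.

(2) By (1) we may assume that every split component is frozen. A frozen component meets all the others. So if $\varphi\geq1$, Lemma \ref{lem:peel}(2) lets us put all components that are not frozen into $W$. If $\varphi=0$, Lemma \ref{lem:peel}(3) gives $|W|\geq s-1$.
\end{proof}

To save the last atom we use a subarrangement $Y=X_1\cup\dots\cup X_n$, $n\in\{2,3\}$, of one of two kinds.
\begin{enumerate}
\item[(i)] $Y$ is a cubic that is connected in $\RR\PP^2$. Put $\omega_i=(p_Y/p_i)|_{X_i}$.
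\item[(ii)] $Y$ consists of two conics that meet. Then $p_2|_{X_1}$ has at least two real zeros, counted with multiplicity. Let the linear form $\lambda$ cut out two of them on $X_1$, and put $\omega_i=\lambda|_{X_i}$. Modulo $\lambda$, the forms $p_1,p_2$ are proportional, so $\omega_1^\perp=\omega_2^\perp$.
\end{enumerate}
In both cases $\omega_i$ is a quadratic factor of $q_i$ with real zeros. The tuples $(R_1,\dots,R_n)$ with $R_i\in\omega_i^\perp$ and sum zero form a space $\cD$ of dimension $n$. In case (i) this follows from $\dim\cH_{2k}/(p_Y)=6k$. For a decomposition $A$ with $L_1,\dots,L_n$ pd, consider the condition
\begin{equation}\label{eq:H}
\text{no singular element of }L_i+\omega_i^\perp\text{ has an atom at a zero of }\omega_i.
\end{equation}

\begin{lemma}\label{lem:two}
\begin{enumerate}
\item If $X_i$ is not split, \eqref{eq:H} holds for all pd $L_i\in\cA_i$ outside a set of dimension less than $e_i$.
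\item If \eqref{eq:H} holds, the singular elements of $L_i+\omega_i^\perp$ have rank $m_i$, and two different ones have no common atom.
\item If \eqref{eq:H} holds for all $i\leq n$, there are $A^+,A^-\in A+\cD$ such that $L_i^+$ and $L_i^-$ are singular and different for every $i\leq n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let a singular $\Lambda\in L_i+\omega_i^\perp$ have an atom at a zero $z$ of $\omega_i$. If $z$ were a double zero, we would get $L_i(f^2)=\Lambda(f^2)=0$ for $f\in\ker\Lambda$. So $\omega_i$ has another zero $z'$, and $L_i\in\Lambda+\Span(\delta_z,\delta_{z'})$ is a combination of at most $m_i+1$ evaluations. As $L_i$ is pd, there are exactly $m_i+1$, all with positive coefficients. Hence $L_i\in\cI_i+\RR\delta_{z'}$, and Lemma \ref{lem:dim} applies.

(2) If the rank were smaller, adding mass at a zero of $\omega_i$ would violate \eqref{eq:H}. If $\Lambda,\Lambda'$ share an atom, then $F=\operatorname{lcm}(P_\Lambda,P_{\Lambda'})$ has degree at most $2m_i-1$ and is coprime to $\omega_i$. So $\Lambda-\Lambda'\in F^\perp\cap\omega_i^\perp=\{0\}$.

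(3) For $2\leq j\leq n$ choose a common zero $z_j$ of $\omega_1$ and $\omega_j$. The exchanges of mass at $z_j$ between $X_1$ and $X_j$ span a hyperplane $\ker\psi$ of $\cD$. The points of $A+\cD$ whose first $n$ entries are psd form a compact neighbourhood of $A$. Let $\psi$ attain its maximum on this set at $A^+$ and its minimum at $A^-$.

Suppose that one of the first $n$ entries of $A^\pm$ is pd. By \eqref{eq:H} and (2), small exchanges at the $z_j$ make all of them pd without changing $\psi$. This is impossible at an extremum, so all of them are singular. Suppose next that $L_i^+=L_i^-$. Since $A^+\neq A^-$, we have $n=3$, and the two points differ by an exchange of mass at the common point of the other two lines. This again contradicts \eqref{eq:H}.
\end{proof}

\section{Reducible cubics: $p(x,y)=y\,c(x,y)$}\label{sec:cubic}

Let $d=3$ and $k\geq2$. After an affine change of variables, $X_1$ is the line $y=0$ and $p=yc$, where $c$ defines a conic or two lines. Write
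$$c(x,0)=c_0+c_1x+c_2x^2,\qquad \Delta=c_1^2-4c_0c_2,\qquad J=\begin{pmatrix}c_0&c_1/2\\ c_1/2&c_2\end{pmatrix}.$$
Fix $\alpha\in\RR$ with $c_0\alpha^2-c_1\alpha+c_2\neq0$. This says that $1+\alpha x$ and $q_1=c(x,0)$ are coprime as binary forms.

Assume that $\cM(k)\succeq0$ and that $L$ annihilates the multiples of $p$. We use Subsection \ref{sub:schur} with $g=y$ and $h=c$. For $i=0,1$ let $f_i\in\cH_k$ be congruent to $x^i(1+\alpha x)^{k-1}$ modulo $y\cH_{k-1}+c\cH_{k-2}$ and $L$--orthogonal to this space. The classes of $f_0,f_1$ form a basis of $E$. By the congruences, there is a polynomial $w(x)$ of degree at most $2k-2$ with
$$(c_0f_0^2+c_1f_0f_1+c_2f_1^2)(x,0)=c(x,0)\,w(x).$$
Define
$$K=\begin{pmatrix}L(f_0^2)&L(f_0f_1)\\ L(f_0f_1)&L(f_1^2)\end{pmatrix},\qquad \eta=L(cw),\qquad G=K^{1/2}JK^{1/2}.$$
The main condition is
\begin{equation}\label{eq:main}
4\eta\big(\eta-\tr(JK)\big)\leq\max\{\Delta,0\}\det K.
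\end{equation}

Let $\Theta$ be a symmetric $2\times2$ matrix with $0\preceq\Theta\preceq I$ and $\tr(G\Theta)=\eta$. By Claim 1 below, $S=K^{1/2}\Theta K^{1/2}$ determines psd functionals $L_1$ on $y=0$ and $L-L_1$ on $c=0$. We need two choices of $\Theta$.
\begin{itemize}
\item Let $\lambda_+$ and $\lambda_-$ be the sums of the positive and of the negative eigenvalues of $G$. Let $\Pi_+,\Pi_-,\Pi_0$ be the spectral projections for its positive, negative and zero eigenvalues. Under \eqref{eq:main} there is $\theta\in[0,1]$ with $\theta\lambda_++(1-\theta)\lambda_-=\eta$. The \textbf{central decomposition} is given by
$$\Theta=\theta\Pi_++(1-\theta)\Pi_-+\tfrac12\Pi_0,$$
followed by the central splitting of $L-L_1$ if $c$ defines two lines. We form $Y$, $T$ and $L_Y$ from it as in Section \ref{sec:reduction}.
\item The \textbf{flat decompositions} are given by the orthogonal projections $\Theta$ with $\tr(G\Theta)=\eta$, followed by an extreme splitting if $c$ defines two lines.
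\end{itemize}

\begin{theorem}\label{thm:cubic}
Let $p=yc$ define an arrangement of degree three, and let $k\geq2$. The following statements are equivalent:
\begin{enumerate}
\item $\beta$ has a $\cZ(p)$--representing measure.
\item $\cM(k)$ is psd, $L$ annihilates the multiples of $p$, inequality \eqref{eq:main} holds, and $T$ has no point at infinity.
\end{enumerate}
Moreover, if they hold, then $N(\beta)$ is as follows.
\begin{enumerate}
\item[(a)] Suppose that $\Rank\cM(k)=3k$ and \eqref{eq:main} is strict. Then $L$ is interior, and $N(\beta)=3k$ if some flat decomposition is admissible. If none is, then
$$N(\beta)=\begin{cases}3k+\varphi,&\text{if $\varphi\geq2$ and every split component is frozen},\\ 3k+1,&\text{otherwise}.\end{cases}$$
\item[(b)] In all other cases $Y\neq X$ and
$$N(\beta)=|T|+n_Y\leq\Rank\cM(k)+1.$$
Here $n_Y=0,\ k+1,\ 2k+1$ for $\deg Y=0,1,2$, except that $n_Y=2k+2$ if $Y$ is a pair of lines and neither extreme splitting of $L_Y$ is admissible.
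\end{enumerate}
In particular, $N(\beta)\leq\Rank\cM(k)+\max\{1,\rho(X)\}$.
\end{theorem}

\begin{remark}\label{rem:concrete}
We explain how the conditions are tested. A point is an atom of a singular $L_i$ exactly when the kernel of its Hankel matrix vanishes there. So the condition on $T$ is a test at no more than three points.

In (a), suppose that $Z_i=\{z,z'\}$, and subtract from the central $L_i$ the largest possible mass at $z$. Then $X_i$ is split if and only if $z'$ is an atom of the remainder, and the other atoms are those of $\nu_i$.

Apart from $0$ and $I$, at most two projections satisfy $\tr(G\Theta)=\eta$, unless $G=\eta I$. If $G=\eta I$ in (a), then $\Delta<0$ and no component is split. The sets $\cI_i$ are then finite by Lemma \ref{lem:dim}, so some flat decomposition is admissible.

For the circular and the parabolic type of \cite{YZ24}, inequality \eqref{eq:main} reads $0\leq\eta\leq K_{22}$ and $(2\eta-K_{12})^2\leq K_{11}K_{22}$, respectively.
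\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:cubic}]
The first two conditions in (2) are necessary, so we assume them.

\medskip\noindent\textbf{Claim 1.} The map $L_1\mapsto S=(L_1(f_if_j))_{i,j}$ is a bijection from $\cA_1$ onto the plane of symmetric matrices with $\tr(JS)=\eta$.

\smallskip\noindent\textit{Proof of Claim 1.} We have $\tr(JS)=L_1(cw)=L(cw)=\eta$. The affine map is injective, since the $f_if_j$ span $B_{2k}$ modulo $q_1$. Both spaces have dimension two.\hfill$\blacksquare$

\medskip\noindent\textbf{Claim 2.} $\cF\neq\emptyset$ if and only if \eqref{eq:main} holds. In that case the central decomposition lies in the relative interior of $\cF$.

\smallskip\noindent\textit{Proof of Claim 2.} The matrices $0\preceq S\preceq K$ are the matrices $K^{1/2}\Theta K^{1/2}$ with $0\preceq\Theta\preceq I$. On them, $\tr(JS)=\tr(G\Theta)$ ranges over $[\lambda_-,\lambda_+]$. By Claim 1 and Subsection \ref{sub:schur}, $\cF\neq\emptyset$ if and only if $(\eta-\lambda_-)(\eta-\lambda_+)\leq0$. This is \eqref{eq:main}, because
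$$\lambda_++\lambda_-=\tr(JK),\qquad 4\lambda_+\lambda_-=4\min\{\det G,0\}=-\max\{\Delta,0\}\det K.$$
If $0<\theta<1$, the central $\Theta$ satisfies $0\prec\Theta\prec I$. If $\theta\in\{0,1\}$, every feasible $\Theta$ agrees with it on the range of $G$ and is arbitrary between $0$ and $I$ on $\ker G$. In both cases it lies in the relative interior of the feasible set. Linear maps preserve relative interiors, and a relative interior point of the fibre over a relative interior point is again one \cite[Theorems 6.6 and 6.8]{Roc70}.\hfill$\blacksquare$

\medskip
Claim 2 and Proposition \ref{prop:core} give the equivalence of (1) and (2).

\medskip\noindent\textbf{Claim 3.} $L$ is interior if and only if $\Rank\cM(k)=3k$ and \eqref{eq:main} is strict.

\smallskip\noindent\textit{Proof of Claim 3.} A pd decomposition makes $L$ pd on the $3k$--dimensional space $\cH_k/(p)$ and has $0\prec S\prec K$. Then $G\neq0$ and $\lambda_-<\eta<\lambda_+$. Conversely, rank $3k$ forces $r_U=2k-1$, $r_V=k-1$ and $K\succ0$, while strictness gives $0<\theta<1$. By Lemma \ref{lem:schur}, the central $L_1$ and $L-L_1$ are pd. So is the central splitting of $L-L_1$ in the case of two lines.\hfill$\blacksquare$

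\medskip\noindent\textbf{Case (a).} By Lemma \ref{lem:schur}, the ranks of $L_1$ and $L-L_1$ add up to
$$3k-2+\Rank\Theta+\Rank(I-\Theta).$$
So the ranks in a psd decomposition add up to at least $3k$, with equality exactly for the flat ones. By \eqref{eq:N}, $N(\beta)=3k$ if and only if one of these is admissible. The upper bounds in the other cases are Proposition \ref{prop:interior}. Suppose that $\varphi\geq2$ and every split component is frozen. In an admissible decomposition a frozen component has rank $m_i+1$. Any other component has rank at least $m_i$ by Lemma \ref{lem:two}(1),(2), since here $L_i+\omega_i^\perp=\cA_i$. Hence $N(\beta)\geq3k+\varphi$.

\medskip\noindent\textbf{Case (b).} By Claim 3, $Y\neq X$. Theorem \ref{thm:line} and Subsection \ref{sub:schur} give $N_Y(L_Y)=n_Y$, so $N(\beta)=|T|+n_Y$ by Proposition \ref{prop:core}.

The kernel of $\cM(k)$ consists of the forms vanishing on $Y\cup T$. So $\Rank\cM(k)$ is $\dim\cH_k/(p_Y)$ plus the number of independent conditions that $T$ imposes on the multiples of $p_Y$ in $\cH_k$. If $\deg Y=2$, then $Y'=Y$ in Lemma \ref{lem:boundary}, since a pd functional has measures with arbitrarily many atoms. So $|T|\leq k-1$, the conditions are independent, and $n_Y\leq\dim\cH_k/(p_Y)+1$.

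If $\deg Y\leq1$, then $n_Y=\dim\cH_k/(p_Y)$. Run the proof of Lemma \ref{lem:interp} in degree $k$. If $Y$ and the components before $X_i$ have total degree $j$, the test forms on $X_i$ have degree $m_i-d_ij$. So at most $\max\{0,d_ij-1\}$ conditions are lost there. This number is $1$ for the last component and $0$ for the others. In both cases $N(\beta)\leq\Rank\cM(k)+1$.

The last assertion of the theorem follows from $\varphi\leq\rho(X)$.
\end{proof}

\begin{example}
Let $p=xy(1-x-y)$ and $k=3$. Let $D$ consist of the three vertices of the triangle and the three midpoints of its sides. Writing $f^{(6)}$ for the part of $f$ of degree six, put
$$L(f)=\sum_{a\in D}f(a)+f^{(6)}(1,0)+f^{(6)}(0,1)+f^{(6)}(1,-1).$$
Share the mass of each vertex between its two lines. Every line then carries four atoms, so $L$ is interior and $\Rank\cM(3)=9$. Every line is frozen, with $\nu_i$ supported on the midpoint and the point at infinity. Hence a representing measure exists, and a minimal one has $12$ atoms.
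\end{example}

\section{Arrangements of arbitrary degree: Carath\'eodory numbers}\label{sec:car}

A \textbf{transversal} of $X$ is a line that meets it in $d$ distinct real points. If $X$ contains at most two conics, a general line through a point of each conic is a transversal.

\begin{theorem}\label{thm:car}
Let $X$ be an arrangement of degree $d\geq3$, and let $k\geq d-1$.
\begin{enumerate}
\item $C_k(X)\leq dk+\max\{1,\eps(X)\}$.
\item If $X$ has a transversal, then $C_k(X)\geq dk+\eps(X)$.
\item If $d\geq4$ and any two components meet in $\RR\PP^2$, then $C_k(X)\leq dk+\eps(X)$.
\end{enumerate}
\end{theorem}

For unions of $d\geq4$ lines this gives \eqref{eq:intro}. Three lines are covered by Corollary \ref{cor:table}.

\begin{remark}
The term $\rho(X)$ in \eqref{eq:eps} comes from interior functionals, and the other terms from the boundary. In (3), Lemmas \ref{lem:peel} and \ref{lem:two} produce families of $dk$--atomic measures, and we must show that an atom cannot stay at infinity throughout such a family. Usually one can move it by varying a further component. For quartics containing a conic we need the following lemma.
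\end{remark}

\begin{lemma}\label{lem:quartic}
Let $d=4$, let $X_1$ be a conic, and let $a\in X_1\setminus Z_1$ be a point at infinity. Let $L$ be interior and suppose that $\cA_1$ has a good element. Consider the psd decompositions in which every $L_i$ has rank $m_i$ and no atom in $Z_i$, and $a$ is an atom of $L_1$. Their first entries form a set of dimension at most one.
\end{lemma}

\begin{proof}
Suppose that the set contains an analytic surface $\Gamma$. Put $Q=X-X_1$ and $m=m_1$. Parametrize $X_1$ by $t$, with $a$ at $t=\infty$. Then $q_1(t)$ has degree four, and restriction identifies $\cH_n/(p_1,p_Q)$ with the algebra $E=\RR[t]/(q_1)$ for all $n\geq2$.

By Subsection \ref{sub:schur}, every $\Lambda\in\cA_1$ gives forms $S_\Lambda,S'_\Lambda$ on $E$ with sum $K\succ0$. Adding $R\in q_1^\perp=E^*$ to $\Lambda$ adds $R(uv)$ to $S_\Lambda(u,v)$. Hence, for $\xi\in E$, the form
$$K_\xi(u,v)=S_\Lambda(u,\xi v)+S'_\Lambda(\xi u,v)$$
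does not depend on $\Lambda$. It is linear in $\xi$, and $K_1=K$. Also, for every unit $w\in E$ there is exactly one $\Lambda\in\cA_1$ with $S_\Lambda(w,\cdot)=0$, and it depends rationally on $w$.

For $\Lambda\in\Gamma$, the kernels of $S_\Lambda$ and $S'_\Lambda$ are spanned by elements $w$ and $w'$. They are units, since the zeros of the kernel forms on $X_1$ and on $Q$ are the atoms. Let $E_a=\{u\in E\colon\tilde u(a)=0\}$. It has dimension three, because $E_a=E$ would exclude good elements. The points $[w]$ thus fill an open subset of the plane $\PP(E_a)$.

By the proof of Lemma \ref{lem:dim}, the tangent plane of $\Gamma$ is the annihilator of $w^2$ and $tw^2$. It also annihilates $w'^2$, because $S'$ is psd along $\Gamma$. So the unit $\xi=w'/w$ satisfies
$$\xi^2\in\Span(1,t),\qquad w\in D_\xi:=\{u\in E_a\colon K_\xi(u,\cdot)=0\}.$$

\medskip\noindent\textbf{Claim 1.} $D_\xi=E_a$ for some unit $\xi$.

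\smallskip\noindent\textit{Proof of Claim 1.} Suppose not. After shrinking $\Gamma$, the map $[w]\mapsto[\xi]$ is analytic of constant rank. The rank is at most one, since a unit has finitely many square roots. It is not zero, since the fibres lie in $\PP(D_\xi)$. So the $\PP(D_\xi)$ form an analytic one-parameter family of lines. Locally and up to scale,
$$\xi=\xi_0(1+\gamma t')^{1/2},$$
where $\gamma$ is a small real parameter and $t'\in E$ is a nonconstant fractional linear function of $t$. Since $t'$ generates $E$, expansion in $\gamma$ shows that these $\xi$ span $E$. A point $[u]$ common to all the lines would therefore satisfy $K(u,\cdot)=0$, which is impossible.

So the lines form an arc in the dual plane that is not straight, and the chords of this arc fill an open set. In other words, the points $[w]$ lying on two of the lines fill an open set. If such a $w$ is a unit, the $\Lambda$ it determines has $S'_\Lambda(\xi w,\cdot)=0$ for two independent $\xi$. Thus $\Rank S'_\Lambda\leq2$. By rationality this holds for all units $w\in E_a$, whereas the rank is three on $\Gamma$.\hfill$\blacksquare$

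\medskip
Fix such a $\xi$. Choose a nonzero $P\in B_{m-1}$ with $P(a)=0$ and $\Lambda(q_1PB_{m-3})=0$. These are $m-1$ linear conditions on $m$ coefficients, and they do not depend on $\Lambda\in\cA_1$. The forms in $PB_1$ are orthogonal to $q_1B_{m-4}$, on which $\Lambda$ is pd. So they are the restrictions to $X_1$ of the lifts of their classes. These classes form a two-dimensional space $U_0=P\cdot\Span(1,t)\subseteq E_a$.

\medskip\noindent\textbf{Claim 2.} $E=U_0\oplus\xi U_0$.

\smallskip\noindent\textit{Proof of Claim 2.} Let $u=Pb$ and $\xi u=Pb'$ in $E$, with $b,b'\in B_1$. Let $F\in B_m$ lift $\xi^2u$. In $E$ we have $bF-Pb'^2=P(\xi b-b')(\xi b+b')=0$, so $bF-Pb'^2\in q_1B_{m-3}$. Multiplying by $P$ and applying $\Lambda$ gives $S_\Lambda(u,\xi^2u)=S_\Lambda(\xi u,\xi u)$. Hence $0=K_\xi(u,\xi u)=K(\xi u,\xi u)$, and $u=0$.\hfill$\blacksquare$

\medskip
By Claim 2, $P$ is coprime to $q_1$. Their common multiples form $q_1PB_{m-3}$, so some $\Lambda\in\cA_1$ annihilates all multiples of $P$. Then $S_\Lambda(U_0,\cdot)=0$, and Claim 1 gives $S'_\Lambda(\xi U_0,\cdot)=0$. On $U_0$ the form $S'_\Lambda$ equals $K$. So $L-\Lambda$ is psd on $Q$, and its kernel has a basis $F_0,F_1$ with classes $\xi P$ and $t\xi P$.

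Suppose that $Q$ consists of two lines. The ranks in an extreme splitting of $L-\Lambda$ add up to $2k-1$, so one of them is at least $k$. Then a nonzero combination of $F_0,F_1$ vanishes on that line. Since $\xi P$ is a unit, a quadratic factor of $q_1$ divides a nonzero element of $\Span(1,t)$, which is absurd.

Suppose that $Q$ is a conic. By Theorem \ref{thm:line}, $F_j|_Q=P'b_j$ for some form $P'$ and some basis $b_0,b_1$ of $B_1$. Let $\lambda_0,\lambda_1,\lambda_2\in\cH_1$ restrict on $Q$ to $b_0^2,b_0b_1,b_1^2$. Then $\lambda_0\lambda_2-\lambda_1^2$ is an equation of $Q$. On $Q$ we have $\lambda_1F_0=\lambda_0F_1$ and $\lambda_2F_0=\lambda_1F_1$. So $\lambda_1=t\lambda_0$ and $\lambda_2=t\lambda_1$ in $E$. These congruences modulo $q_1$ have degree at most three in $t$, so they are identities on $X_1$. Thus $\lambda_0\lambda_2-\lambda_1^2$ vanishes on $X_1$ and $X_1=Q$, a contradiction.
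\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:car}]
\textbf{Proof of (1).} We use induction on $d$, starting from $d\leq2$. There the bound follows from $C_k\leq dk+s$, except for two parallel lines. For these, if both entries of an admissible decomposition are pd, move mass at the common point at infinity from $L_1$ to $L_2$ until $L_1$ is singular. It then has no atom there, so $2k+1$ atoms suffice.

Let $d\geq3$. For interior $L$, use Proposition \ref{prop:interior} and $\varphi\leq\rho(X)$. For the other $L$ with an affine measure we show that
\begin{equation}\label{eq:bd}
N(L)\leq dk+\eps(X).
\end{equation}
Take $Y'$ from Lemma \ref{lem:boundary}, and replace the part of an affine measure that lies on $Y'$ by a minimal one. If $d-d'\geq2$, this gives
$$N(L)\leq d'k+d'+(d-d')(k-d'/2)\leq dk.$$
Otherwise $Y'=X-\ell$, and by induction $N(L)\leq dk+\max\{1,\eps(X-\ell)\}-\sigma(\ell)$. Here $\sigma(\ell)\geq(d-1)/2\geq1$. Every term in the definition of $\eps(X-\ell)$ other than $\rho(X-\ell)$ is at most $(d-2)-(d-2)/2<\sigma(\ell)$. This proves \eqref{eq:bd}.

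\medskip\noindent\textbf{Proof of (2).} We first show that $C_k(X)\geq dk+\rho(X)$, by an argument valid in every degree. Choose $k$ lines near the transversal that meet $X$ in $dk$ distinct affine points. Let $D$ be the set of those points that lie on components which are not rigid. For each rigid $X_i$, choose a measure $\nu_i$ on $X_i\setminus Z_i$ with $m_i+1-e_i$ atoms, one of them at infinity. Put
$$L^{(t)}=\sum_{a\in D}\delta_a+t\sum_{X_i\text{ rigid}}\Big(\nu_i+\sum_{z\in Z_i}\delta_z\Big).$$
Each bracket is pd on $X_i$, so $L^{(t)}$ has an affine measure for $t>0$. Let $\mu$ be any such measure.

On a rigid $X_i$, the signed measure $\mu|_{X_i\setminus Z_i}-t\nu_i$ is nonzero and annihilates $q_iB_{2m_i-e_i}$. So it has at least $2m_i-e_i+2$ atoms, and $\mu$ has at least $m_i+1$ atoms on $X_i\setminus Z_i$.

The functional $L^{(0)}$ vanishes on the squared product of the equations of the $k$ lines. By Lemma \ref{lem:interp}, it has only one representing Borel measure on the compact set $X$. If points are normalized on the unit sphere, the total mass of $\mu$ stays bounded as $t\to0$. So $\mu$ converges weakly to that measure, however $\mu$ is chosen. Hence, for small $t$, every $\mu$ has an atom near each point of $D$. Altogether $N(L^{(t)})\geq dk+\rho(X)$.

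Now let $\ell$ be a line of $X$ and put $Y=X-\ell$. Choose a set $T$ of $k-\sigma(\ell)$ affine points of $\ell\setminus Y$. By the definition of $\sigma(\ell)$, some multiple of $p_Y$ in $\cH_{2k}$ is nonnegative on $\ell$ and has zero set $Y\cup T$ on $X$. Take $L'$ with $N_Y(L')=C_k(Y)$. Every measure for $L'+\sum_{a\in T}\delta_a$ is supported on $Y\cup T$, and its masses on $T$ are determined by Lemma \ref{lem:interp}. Since $Y$ has a transversal too,
$$C_k(X)\geq C_k(Y)+k-\sigma(\ell)\geq dk+\rho(Y)-\sigma(\ell).$$

\medskip\noindent\textbf{Proof of (3).} By (1) and \eqref{eq:bd}, we may assume that $\rho(X)=0$ and that $L$ is interior. We must show that $N(L)\leq dk$.

Suppose first that some $X_i$ is split. It is not frozen, so Proposition \ref{prop:interior}(1) suffices unless $s=e_i+1$. In that case all components are lines, and the others meet $X_i$ in distinct points. Take a line $X_j$ not parallel to $X_i$. As it is not rigid, it has a parallel or passes through a point on two other lines. Neither involves $X_i$, so $X_j$ is not rigid in $X-X_i$. Proposition \ref{prop:interior}(2), applied to $L-\nu_i$, gives
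$$N(L)\leq(k+2-d)+(d-1)k+(d-2)=dk.$$

Suppose now that no component is split and, for a contradiction, that $N(L)>dk$. Below we choose a subarrangement $Y$ as in Lemma \ref{lem:two}. Let $W$ index the other components. By Lemma \ref{lem:peel}(2), $\cN_W\neq\emptyset$. By Lemmas \ref{lem:peel}(1) and \ref{lem:two}, condition \eqref{eq:H} holds and a pair $A^\pm$ exists for all $A$ in a dense open subset of $\cN_W$.

Call a point \textbf{special} if it lies at infinity or on two components. There are finitely many special points on $X$, and all conditions are semialgebraic. So on some nonempty open set $\Omega\subseteq\cN_W$ where \eqref{eq:H} holds, the pairs can be chosen so that the special atoms of each $L_i^\pm$ do not depend on $A$. The ranks in $A^\pm$ add up to $dk$. Hence, for each sign, $L_i^\pm$ has an atom at infinity for some $X_i\subseteq Y$.

\medskip\noindent\textbf{Claim.} Fix a sign. Suppose that $X_i\subseteq Y$, that $L_i^\pm$ has a special atom, and that $Q=Y-X_i$ has degree two. If $l\in W$ and $X_j\subseteq Q$, then every $z\in X_l\cap X_j$ is an atom of $L_j^\pm$.

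\smallskip\noindent\textit{Proof of Claim.} Fix $A\in\Omega$ and put $P=P_{L_l}$. The space $(p_Q|_{X_l})^\perp$ has dimension at least two, so it contains some $R\neq0$ with $R(P^2)=0$. Since $P(z)\neq0$, the implicit function theorem gives $\gamma(t)=O(t^2)$ such that
$$L_l(t)=L_l+tR+\gamma(t)\delta_z$$
is good for small $|t|$. Evaluating at $P^2$ shows that $\gamma(t)\geq0$. If $\gamma(t)=0$ for some $t\neq0$, then $P\in\ker L_l(t)$, so $R\in P^\perp\cap(p_Q|_{X_l})^\perp$. This space is zero by \eqref{eq:perp}. Hence $\gamma(t)>0$ for $t\neq0$.

Subtract $tR+\gamma(t)\delta_z$ from the entries of $A$ on $Q$. This gives a path $A(t)$ in $\Omega$ along which $L_i$ is constant. The special atom of $L_i^\pm$ does not change, so $L_i^\pm$ is constant by Lemma \ref{lem:two}(2). Therefore, if $\Lambda$ is the sum of the entries of $A^\pm$ on $Q$, the functional $\Lambda-tR-\gamma(t)\delta_z$ is psd.

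Choose $F\in\cH_k$ whose restriction to each $X_j\subseteq Q$ spans $\ker L_j^\pm$. For two lines this is possible because, by \eqref{eq:H}, their common point is not an atom. Then $-tR(F^2)-\gamma(t)F(z)^2\geq0$ for all small $|t|$. This forces $R(F^2)=0$, and then $F(z)=0$.\hfill$\blacksquare$

\medskip\noindent\textbf{Case 1: $d\geq5$, or $X$ consists of four lines.} Let $Y$ consist of two conics if $X$ has two, and of three lines otherwise. There is some $l\in W$. For each sign, start from an atom at infinity. By the Claim, the other components of $Y$ have special atoms too. So the Claim applies to every $X_i\subseteq Y$, and a point of $X_l\cap X_1$ is an atom of both $L_1^+$ and $L_1^-$. This contradicts Lemma \ref{lem:two}(2).

\medskip\noindent\textbf{Case 2: $X$ consists of two conics.} Take $Y=X$. If $|Z_1|\geq2$, let $\lambda$ pass through two points of $Z_1$, including all those at infinity. Otherwise let $\lambda$ be the common tangent. Each plane $A+\cD$, $A\in\Omega$, contains a point $A^+$, and $\dim\cA=4$. So these points form a set of dimension at least two.

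We may assume that $L_1^+$ has an atom $a$ at infinity. By \eqref{eq:H}, $a\notin Z_1$. Since $X_1$ is not rigid, $|Z_1|\leq3$. So $L_1^+$ has at most one atom in $Z_1$, again by \eqref{eq:H}. If it had one, \eqref{eq:dim} would bound the dimension by one. So it has none. If $L_2^+$ had an atom $z\in Z_2$, then moving small masses at $z$ to $L_1^+$, which makes it pd, would produce a three-dimensional subset of $\cI_2$. This is excluded by Lemma \ref{lem:dim}. Now we have a contradiction with Lemma \ref{lem:quartic}, since $\cA_1$ has a good element by Lemma \ref{lem:peel}(2).

\medskip\noindent\textbf{Case 3: $X_1$ is a conic and $X_2,X_3$ are lines.} Take $Y=X_1\cup X_2$. Choose $z\in X_1\cap X_3$, at infinity if possible. By Lemma \ref{lem:two}(2) we may assume that $z$ is not an atom of $L_1^+$. By the Claim with $i=2$, $L_2^+$ has no special atom. So $L_1^+$ has an atom $a$ at infinity. By \eqref{eq:H} and the choice of $z$, we have $a\notin Z_1$, and $L_1^+$ has at most one atom in $Z_1$.

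The set $\Omega$ is open in the preimage of the surface of good elements of $\cA_3$, so $L_3$ ranges over a set of dimension two. The entry $L_1^+$ determines $L_2^++L_3$. It then determines $L_3$, because an exchange between two good entries on $X_2,X_3$ makes one of them pd. So $L_1^+$ ranges over a set of dimension at least two. As in Case 2, it has no atom in $Z_1$, and Lemma \ref{lem:quartic} gives a contradiction.
\end{proof}

The following example shows, in every degree $d\geq4$, that the hypothesis on the components in Theorem \ref{thm:car}(3) cannot be dropped.

\begin{example}\label{ex:disjoint}
Let $X_1,\dots,X_n$, $n=d-2\geq1$, be lines, no two parallel and no three concurrent. Let $X_s$, $s=n+1$, be a conic that misses all of them in $\RR\PP^2$. Then $\eps(X)=0$, but $C_k(X)=dk+1$.

To see this, choose on each $X_i\setminus Z_i$, $i\leq n$, a measure $\nu_i$ with $k+1-n$ atoms, one of them at infinity. Let $\Lambda$ be pd on the conic, and put
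$$L=t\Lambda+\sum_{i\leq n}\Big(\nu_i+\sum_{z\in Z_i}\delta_z\Big),\qquad t>0.$$
Each bracket has rank $k$, and its kernel form is coprime to $p_s|_{X_i}$. A small exchange with the conic makes it pd, so $L$ is interior. As in the proof of Theorem \ref{thm:car}(2), an affine measure for $L$ has at least $(2k-n+1)-(k+1-n)=k$ atoms on each $X_i\setminus Z_i$. Its total mass on the lines is bounded independently of $t$, because $p_s$ has constant nonzero sign there and the values of $L$ on the multiples of $p_s$ do not depend on $t$. For large $t$, its part on the conic is therefore pd and has at least $2k+1$ atoms.
\end{example}

\begin{corollary}\label{cor:table}
For $k\geq2$, the Carath\'eodory number of an arrangement of degree three is:
\begin{itemize}
\item $3k+3$ for three lines that form a triangle in $\RR^2$;
\item $3k+2$ for a parabola or hyperbola with a line crossing it at two affine points;
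\item $3k$ for three parallel lines, an ellipse with a tangent, a parabola with a line in the direction of its axis, and a hyperbola with an asymptote;
\item $3k+1$ in all other cases.
\end{itemize}
\end{corollary}

\begin{proof}
In the first two cases $\eps=3$ and $\eps=2$. We have $\eps=1$ for two parallel lines with a third crossing them, three lines through an affine point, an ellipse with a secant, and a hyperbola with a line parallel to an asymptote and different from it. Theorem \ref{thm:car} settles all of these. For the remaining curves $\eps=0$, so $C_k\in\{3k,3k+1\}$. A conic with a line missing it is covered by Example \ref{ex:disjoint}.

Consider the four curves in the third item. By \eqref{eq:bd}, we may assume that $L$ is interior. Only in the parabolic case can a component be split, and then Proposition \ref{prop:interior}(1) gives $N(L)\leq3k$. Otherwise take $A^\pm$ from Lemma \ref{lem:two}. Their entries have no atoms in the sets $Z_i$. Each of the four curves has at most one point at infinity outside these sets, and it is not an atom of both $A^+$ and $A^-$. So one of the two is admissible.

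It remains to treat a parabola or hyperbola $X_2$ with a line $X_1$ tangent at an affine point $z$. For $i=1,2$ let $\Lambda_i$ be a measure on $X_i\setminus\{z\}$ with $m_i$ atoms, one of them at infinity. Let $R$ be an exchange close to $\delta_z$ but not proportional to it. Then $\Lambda_i+tR$ is pd for small $t>0$. It is not psd for large $t$, because the only psd elements of $q_i^\perp$ are multiples of $\delta_z$. After rescaling the $\Lambda_i$, we may assume that both $\Lambda_i+R$ are singular.

Now $L=\Lambda_1+\Lambda_2+R$ is interior. It has the flat decompositions $(\Lambda_1,\Lambda_2+R)$ and $(\Lambda_1+R,\Lambda_2)$, and neither is admissible. Since $\Delta=0$, the matrix $G$ has rank one and $\eta$ lies strictly between $0$ and $\tr G$. By Remark \ref{rem:concrete} there is no other flat decomposition, so $N(L)=3k+1$.
\end{proof}

For smooth cubics, a similar dependence of the number of atoms on connectedness and on the points at infinity was found in \cite{BBS24}.

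\end{document}
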